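# Smooth Willmore Minimizers in a Conformal Class: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction · 2 Local behaviour of solutions · 3 The Weierstraß representation · 4 A line bundle without minimizer · 5 Weak limits of conformal maps · 6 A multiplier rule · 7 Existence of smooth minimizers

## 1 Introduction

The derivative of a conformal immersion into $\mathbb R^3$ or $\mathbb R^4$ factorizes into two spinors, each of which solves a Dirac equation with a potential. In this generalized Weierstraß representation [Ko, Ta, PP] the Willmore functional $\mathscr W=\int|H|^2d\mu$ is the squared $L^2$-norm of the potential. On this basis Schmidt [Sch] stated that, for every compact Riemann surface $X$, the functional attains its minimum on three classes of smooth non-constant conformal maps, with branch points allowed:

1. maps into $\mathbb R^3$;
2. maps into $\mathbb R^4$;
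3. maps into $\mathbb R^4$ whose spinors belong to a prescribed holomorphic line bundle.

In the first class the maps are given by one spinor and a real potential, so their branch points have even order. Ogilvie and Schmidt make this explicit in their later proof [OS], whose main theorem concerns the first two classes.

We give a short proof for the first two classes, including smoothness at the branch points. **For the third class the statement is false**, and we give a counterexample of genus two. If branch points of odd order are also admitted in $\mathbb R^3$, we obtain a minimizer which is smooth except possibly at those points. We do not decide whether it is smooth there.

The second section contains three local lemmas, and the third derives from them the Weierstraß representation of weak conformal maps. The fourth section contains the counterexample and is not used afterwards. In the fifth section a centre of mass normalization produces a weak minimizer. The sixth section provides a multiplier rule for degenerate constraints. In the last section one integration by parts and one oscillating variation verify its hypothesis, and smoothness follows. The existence proof needs no Carleman inequality, Bäcklund transformation, Plücker formula, Wente estimate or analysis of bubbles.

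Minimizers of prescribed genus were found by Simon [Si] and by Bauer and Kuwert [BK]. In a fixed conformal class, Kuwert and Schätzle [KS] obtained smooth immersed minimizers under an energy bound. Kuwert and Li [KL] and Rivière [Ri] proved compactness with branched limits. The closest works are [Sch] and [OS], from which we take the use of square integrable potentials and the final bootstrap.

The idea that an indefinite second variation compensates for the degeneracy of the constraint is due to [KS] and is also used in [OS]. The multiplier rule is a special case of Arutyunov's conditions [Ar]. The normalization is Hersch's [He], brought to the Willmore functional by Li and Yau [LY]. Lemma 2.2 is a version of the similarity principle [Ve], and Lemma 2.3 exchanges radial for angular derivatives as in [SU].

Throughout, $X$ is connected, $K$ is its canonical bundle, $z=x+iy$ is a local coordinate, and densities are integrated against $dx\,dy$. We write $\mathbb R^4=\mathbb H$, $\mathbb R^3=\operatorname{Im}\mathbb H$ and $\langle a,b\rangle=\operatorname{Re}(\bar ab)$. Left multiplication makes $\mathbb H=\mathbb C\oplus\mathbb Cj$ a complex vector space. Put
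$$D=\partial_x+i\partial_y,\qquad \mathcal D=-jD=-j\partial_x+k\partial_y,\qquad \mathcal D_P=\mathcal D-P .$$
The formal adjoint of $\mathcal D_P$ is $\mathcal D_{\bar P}$.

For a holomorphic line bundle $L$, the *spinors* are the sections $\psi$ of $L\otimes_{\mathbb C}\mathbb H$ and $\phi$ of $KL^{-1}\otimes_{\mathbb C}\mathbb H$. A change of coordinate and frames multiplies them from the left by holomorphic functions $a$ and $b$ with $ab=dz/dz'$. It multiplies $\mathcal D\psi$ by $|a|^2b$. A *potential* $P$ is quaternionic and transforms as $P\mapsto|a|^2bPa^{-1}$. Its complex part $P_{\mathbb C}$ gives a global density $|P_{\mathbb C}|^2$. The one-form
$$\Omega(\phi,\psi)=\bar\phi\,k\,dz\,\psi=\bar\phi k\psi\,dx+\bar\phi j\psi\,dy$$
is also global, and for every $P$ the product rule gives
$$d\Omega(\phi,\psi)=\big(\overline{\mathcal D_{\bar P}\phi}\;\psi-\bar\phi\,\mathcal D_P\psi\big)\,dx\wedge dy.\tag{1.1}$$
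If
$$df=\Omega(\phi,\psi),\qquad\mathcal D_P\psi=0,\qquad\mathcal D_{\bar P}\phi=0,\tag{1.2}$$
then $f$ is conformal, and
$$|f_x|=|\phi||\psi|,\qquad\Delta f=-\bar\phi(iP+Pi)\psi=-2\bar\phi\,iP_{\mathbb C}\,\psi.\tag{1.3}$$

Let $\mathcal A=\bigcap_{r<2}W^{1,r}_{\rm loc}$. This is an algebra, contained in every $L^q_{\rm loc}$ with $q<\infty$. We call $u\in\mathcal A$ a *unit* if $u^{-1}$ lies in all these $L^q_{\rm loc}$; then $u^{-1}\in\mathcal A$. A smooth unit has no zeroes.

A *weak conformal map* is a non-constant $f:X\to\mathbb R^N$ with $\nabla f\in\mathcal A$, $|f_x|=|f_y|$, $\langle f_x,f_y\rangle=0$ and
$$\mathscr W(f)=\int_XV_f^2<\infty,\qquad V_f=\frac{|\Delta f|}{2|f_x|}.$$
Where $df=0$ we have $\Delta f=0$ almost everywhere, and we put $V_f=0$. Differentiating the conformality relations gives $\Delta f\perp f_x,f_y$. Every smooth non-constant conformal map of finite energy is a weak conformal map.

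## 2 Local behaviour of solutions

Let $Ig(z)=\int|z-w|^{-1}g(w)$. The Cauchy transform $Tg(z)=\frac1{2\pi}\int(z-w)^{-1}g(w)$ inverts $D$ and obeys $|Tg|\le I|g|$. The Hardy–Littlewood–Sobolev and Hölder inequalities give
$$\|I(Vu)\|_q\le C_q\|V\|_2\|u\|_q\qquad(2<q<\infty).\tag{2.1}$$
We write $B_r$ for the disc $|z|<r$.

**Lemma 2.1.** *Let $u\in L^s_{\rm loc}$, $s>2$, be vector valued with $|Du|\le V|u|+g$, where $V,g\in L^2_{\rm loc}$. Then $u\in\mathcal A$. There is an $\varepsilon>0$ such that, if $g=0$ and $\|V\|_{L^2(B_1)}\le\varepsilon$, then*
$$\|u\|_{W^{1,3/2}(B_{1/2})}\le C\|u\|_{L^2(B_1)}.$$

*Proof.* Take a cut-off function $\rho$, and set $V=0$ outside its support. Since $\rho u=TD(\rho u)$, the function $v=|\rho u|$ obeys
$$v\le I(Vv)+b,\qquad b=I\big(|D\rho||u|+\rho g\big).$$
Here $b\in L^q$ for all $2<q<\infty$. Given $q$, make the support so small that $v\mapsto I(Vv)$ has norm at most $\frac12$ on both $L^s$ and $L^q$. Insert the inequality into itself repeatedly. The remainder tends to zero in $L^s$, and the Neumann series of $b$ converges in $L^q$. So $\|v\|_q\le2\|b\|_q$.

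Hence $Du\in L^r_{\rm loc}$ for all $r<2$, and the Calderón–Zygmund inequality gives $u\in\mathcal A$. The same argument with $s=q=6$ gives the estimate. **q.e.d.**

The lemma applies to $u=f_x-if_y\in\mathbb C^N$, for which $Du=\Delta f$.

**Order of zeroes 2.2.** *Let $M\in L^2_{\rm loc}$ take values in $\operatorname{Im}\mathbb H$. Near $z=0$ the equation $D\chi=\chi M$ has solutions $\chi_1,\chi_2\in\mathcal A$ with complex determinant $\det(\chi_1,\chi_2)=1$. Near $0$, every solution $\psi\in\mathcal A$ is either zero or $z^m$ times a unit solving the same equation, with $m\geq0$.*

*Proof.* Right multiplication by $M$ is complex linear and trace free. So the determinant of two solutions is holomorphic.

After rescaling, $M$ is small in $L^2(B_1)$. By (2.1) we can solve $\chi_1=1+T(\chi_1M)$ and $\chi_2=j+T(\chi_2M)$ in $L^4(B_1)$, and the solutions belong to $\mathcal A$. Their determinant is $L^2$-close to $1$, so it does not vanish at $0$. Divide $\chi_1$ by it.

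Now $\psi=a_1\chi_1+a_2\chi_2$ with the holomorphic coefficients $a_1=\det(\psi,\chi_2)$ and $a_2=\det(\chi_1,\psi)$. If they do not both vanish identically, division by a power of $z$ achieves $(a_1,a_2)\neq0$ at $0$. Then $|\psi|^{-1}\le C(|\chi_1|+|\chi_2|)$ near $0$. **q.e.d.**

The Dirac equation $\mathcal D\psi=U\psi$ with complex $U\in L^2$ has this form: take $M=\psi^{-1}jU\psi$, and $M=0$ where $\psi=0$.

**Removable singularities 2.3.** *Let $f\in W^{1,2}(B_2,\mathbb R^N)$ be conformal. Suppose that on $B_2\setminus\{0\}$ we have $\nabla f\in\mathcal A$ and $|\Delta f|\le V|\nabla f|$, with $V\in L^2(B_2)$. Then $\nabla f\in\mathcal A$ on $B_2$.*

*Proof.* A point has capacity zero, so $\Delta f$ is an $L^1$-function across $0$. After rescaling, $\|V\|_2$ is small. Put $u=|\nabla f|$. Lemma 2.1, rescaled, bounds the $L^6$-norm of $u$ on $r/2<|z|<r$ by $Cr^{-2/3}$. Hence $|z|u\in L^6(B_1)$.

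On $B_1$, write $f$ as the logarithmic potential of $\Delta f|_{B_1}$ plus a harmonic function $h$. Then $\nabla h\in L^6(B_1)$, because away from $0$ the gradients of the other two functions are in $L^6$. With the polar angle $\vartheta$ of $z$, conformality gives $u=\sqrt2\,|\partial_\vartheta f|/|z|$. Moreover
$$\partial_\vartheta\log|z-w|=\operatorname{Re}\frac{iz}{z-w}=\operatorname{Re}\frac{iw}{z-w}.$$
Therefore
$$u(z)\le\int_{B_1}\frac{\min(1,|w|/|z|)}{|z-w|}\,V(w)u(w)+\sqrt2\,|\nabla h(z)|.$$
By (2.1) this integral operator is a contraction for both norms $\|u\|_6$ and $\||z|u\|_6$. The iteration in the proof of Lemma 2.1 gives $u\in L^6(B_1)$, and that lemma applies. **q.e.d.**

## 3 The Weierstraß representation

**Weierstraß Representation 3.1.** *Every weak conformal map $f:X\to\mathbb H$ satisfies (1.2) for some $L$, with a complex potential $P=U$ such that $|U|=V_f$. Locally each spinor is a power of $z$ times a unit. In particular $df\ne0$ almost everywhere.*

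*If $f$ is imaginary, we can achieve that $\phi=\sigma\psi$, where $\sigma$ is a holomorphic section of $KL^{-2}$ with only simple zeroes and $\bar\sigma U$ is real.*

*Proof.* Put
$$R=f_x^{-1}f_y,\qquad M=\tfrac12f_x^{-1}\Delta f,\qquad M'=-\tfrac12\Delta f\,f_x^{-1},$$
all three being zero where $df=0$. Elsewhere they are imaginary, $R^2=-1$, $RM=-MR$ and $|M|=|M'|=V_f$. Hence $M'f_x=-f_xM$ and $M'f_y=f_yM$.

If $D\chi=\chi M'$, then $\psi=\chi f_x-i\chi f_y$ has $D\psi=\chi M'f_x-i\chi M'f_y+\chi\Delta f$. Consequently
$$D\psi=\psi M,\qquad\psi R=i\psi.\tag{3.1}$$
Where $df\neq0$, the complex linear map $\chi\mapsto\psi$ is not zero. Apply it to the two solutions from Lemma 2.2 for $M'$, and apply that lemma to the resulting $\psi$. Near each point, either $df=0$, or else $df\ne0$ almost everywhere and (3.1) has a solution which is a unit. Since $X$ is connected and $f$ is not constant, the second alternative holds everywhere.

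For such a unit, $\psi M\psi^{-1}$ anticommutes with $\psi R\psi^{-1}=i$. So it equals $jU$ with complex $U$, and $\mathcal D\psi=U\psi$.

Both $R$ and the condition $D\psi\in j\mathbb C\psi$ are independent of the coordinate. For two such units, the quotient $\psi'\psi^{-1}$ commutes with $i$ and so is complex. Comparing complex parts of $(D\psi')\psi'^{-1}$ shows that it is holomorphic. These quotients define $L$.

Define $\phi$ by $f_x=\bar\phi k\psi$. Then $f_y=f_xR=\bar\phi j\psi$, and (1.1) yields $\mathcal D\phi=\bar U\phi$. Lemma 2.2 describes the zeroes of $\phi$.

Finally let $f$ be imaginary, and put $\sigma=\phi\psi^{-1}$. Then $\bar\sigma k$ and $\bar\sigma j$ are imaginary, so $\sigma$ is complex. As before it is holomorphic. Write $\sigma=\tau^2\sigma'$ with holomorphic sections $\tau$ and $\sigma'$ of suitable bundles, where $\sigma'$ has only simple zeroes. Replace $(\psi,\phi,U,\sigma)$ by $(\tau\psi,\tau^{-1}\phi,U\bar\tau/\tau,\sigma')$. The equation $\mathcal D(\sigma\psi)=\bar\sigma U\psi=\bar U\sigma\psi$ shows that $\bar\sigma U$ is real. **q.e.d.**

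At each point there is thus a unique integer $m\ge0$ such that $|z|^{-m}|df|$ and its reciprocal are locally in every $L^q$. If $m>0$, the point is a *branch point of order $m$*. There are finitely many of them. For smooth $f$, the number $m$ is the vanishing order of $df$.

For imaginary $f$, the zeroes of $\sigma$ are the branch points of odd order. If there are none, then $L^2\cong K$ and we may take $\phi=\psi$ with real $U$.

Let $\mathcal F_n$ be the class of weak conformal maps into $\mathbb R^n$, $n=3,4$. Let $\mathcal F_3^{\rm ev}\subset\mathcal F_3$ consist of the maps without branch points of odd order. These classes are non-empty, since $X$ has a smooth conformal embedding in $\mathbb R^3$ [Ga].

## 4 A line bundle without minimizer

We say that a smooth non-constant $f$ *belongs to $L$* if (1.2) holds with a complex $P=U\in L^2$ and spinors in $\mathcal A$, where $\psi$ is a section of $L\otimes\mathbb H$. The spinors may have zeroes. Exchanging them replaces $f$ by $-\bar f$, so it is immaterial which of the two bundles is prescribed.

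We first derive the simplest case of the Plücker formula of [FLPP]. By (1.3), $\psi$ solves (3.1). Away from the branch points it is therefore smooth and non-zero. Define complex functions $\beta,Q$ by $\psi_x-i\psi_y=(\beta+jQ)\psi$. Then $\psi_x=A_1\psi$ and $\psi_y=A_2\psi$ with
$$A_1=\tfrac12\big(\beta+j(Q+U)\big),\qquad A_2=\tfrac i2\big(\beta+j(Q-U)\big).$$
The section $s=j\bar\psi^{-1}$ of $L^{-1}\otimes\mathbb H$ has $s_x=-j\bar A_1\bar\psi^{-1}$ and $s_y=-j\bar A_2\bar\psi^{-1}$. This gives
$$Ds=j\bar Qs.\tag{4.1}$$
Moreover $\beta=(\partial_x-i\partial_y)\log|\psi|^2$. The complex part of $\partial_xA_2-\partial_yA_1=[A_1,A_2]$ now reads
$$\Delta\log|\psi|^2=|Q|^2-|U|^2.$$

Integrate this over the complement of small discs around the branch points. At each of them write $\psi=z^m\psi_0$ with a unit $\psi_0$. The flux of $\log|\psi_0|^2$ through $|z|=r$ tends to zero along some sequence $r\to0$. Otherwise its circular means would grow like $\pm|\log r|$, and by Jensen's inequality $\psi_0$ would not be a unit. If $Z$ is the number of zeroes of $\psi$, counted with order, we obtain
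$$\mathscr W(f)=\int_X|Q|^2-4\pi\deg L+4\pi Z.\tag{4.2}$$

**Proposition 4.1.** *Let $X$ have genus two, let $p\in X$, and let $L^{-1}=K(p)$. The infimum of $\mathscr W$ on the maps belonging to $L$ is $12\pi$, and it is not attained.*

*Proof.* **1. The lower bound.** By the classical Riemann–Roch theorem, $h^0(L^{-1})=2=h^0(K)$ and $h^1(L^{-1})=0$. So all holomorphic sections of $L^{-1}$ vanish at $p$.

Since $\deg L=-3$, formula (4.2) gives $\mathscr W\ge12\pi$. Equality forces $Z=0$ and $Q=0$. Then $s$ is a holomorphic section of $L^{-1}\oplus L^{-1}j$ without zeroes, which is impossible.

**2. Solutions of (4.1) without zeroes.** Let $s_1,s_2$ be a basis of $H^0(L^{-1})$. As $K$ has no base points, $s_0=s_1+s_2j$ vanishes only at $p$. There $s_0=zv+O(|z|^2)$ with $v\neq0$.

Since $h^1(L^{-1})=0$, the operator $D$ has a bounded right inverse $G:C^{0,1/2}\to C^{1,1/2}$. For smooth $Q$ and small $t>0$,
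$$s=(1-tGj\bar Q)^{-1}s_0,\qquad s'=(1-tGj\bar Q)^{-1}s_1$$
are smooth solutions of (4.1) with $tQ$ in place of $Q$. In $C^1$ we have $s=s_0+tu+O(t^2)$, where $Du=j\bar Qs_0$.

The bundle $KL=\mathcal O(-p)$ has a meromorphic section $\tau$ whose only pole is $p$, and which equals $1/z$ near $p$ in a suitable frame. Stokes' theorem gives $u(p)=-\frac1{2\pi}\int\tau Du$. Choose $Q=\rho z/\bar z$, where $\rho\ge0$ has integral one and support in a small punctured disc around $p$. Then $u(p)$ is close to $-jv/2\pi$, so $u(p)\notin\mathbb Cv$. Near $p$,
$$s=zv+tu(p)+O(|z|^2+t^2).$$
Hence $s$ has no zeroes on $X$ for small $t>0$.

**3. The maps.** The transformation $\psi\mapsto j\bar\psi^{-1}$ is an involution up to sign. So the calculation leading to (4.1) shows that $\psi=-j\bar s^{-1}$ solves $\mathcal D\psi=U\psi$ with a smooth complex $U$.

Define $f$ by $s'=s\bar f$. It is non-constant for small $t$, because $s_0^{-1}s_1$ is. Subtracting the equations of $s'$ and $s$ gives $s\bar f_x+is\bar f_y=0$, that is, $f_y=f_x\psi^{-1}i\psi$. As in Section 3, the spinor $\phi$ defined by $f_x=\bar\phi k\psi$ completes (1.2). So $f$ belongs to $L$, and (4.2) gives $\mathscr W(f)=12\pi+t^2\int|Q|^2$. **q.e.d.**

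As $t\to0$, these maps converge away from $p$ to a double covering of a round sphere. That limit has energy $8\pi$ and does not belong to $L$.

## 5 Weak limits of conformal maps

Weak conformal maps are Hölder continuous with every exponent less than one. Their images therefore have Hausdorff dimension at most two.

**Möbius invariance 5.1.** *If $f:X\to\mathbb R^N$ is weak conformal and omits $0$, then $\hat f=f/|f|^2$ is weak conformal and $\mathscr W(\hat f)=\mathscr W(f)$.*

*Proof.* We have $|\hat f_x|=|f_x|/|f|^2$. Let $f^\nu$ be the component of $f$ orthogonal to $f_x$ and $f_y$. Differentiation shows that $|f|^2\Delta\hat f$ is the reflection of $\Delta f+4|f_x|^2f^\nu/|f|^2$ in the hyperplane orthogonal to $f$. Hence
$$V_{\hat f}^2=V_f^2+\frac{2\langle f,\Delta f\rangle}{|f|^2}+\frac{4|f_x|^2|f^\nu|^2}{|f|^4}=V_f^2+\Delta\log|f|^2,$$
and the last term has integral zero. **q.e.d.**

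The lemma covers stereographic projections, and also the transformations
$$p\mapsto a+(1-|a|^2)\frac{p+a}{|p+a|^2},\qquad|a|<1,$$
of $S^n\subset\mathbb R^{n+1}$. None of these maps changes the orders of branch points. Hersch's lemma [He, LY] states that every probability measure on $S^n$ without atoms is carried by one of the latter transformations to a measure with centre of mass $0$.

**Proposition 5.2.** *Each of the classes $\mathcal F_4$, $\mathcal F_3$ and $\mathcal F_3^{\rm ev}$ contains a minimizer of $\mathscr W$.*

*Proof.* **1. Normalization.** Transfer a minimizing sequence to maps $f_m:X\to S^n$, and fix a smooth probability measure $\mu$ on $X$. Since $df_m\neq0$ almost everywhere, the level sets of $f_m$ are null sets. By Hersch's lemma we may assume $\int f_m\,d\mu=0$.

Write $V_m=V_{f_m}$. From
$$|\nabla f_m|^2=-\langle f_m,\Delta f_m\rangle\le\sqrt2\,V_m|\nabla f_m|$$
we get $\int|\nabla f_m|^2\le2\mathscr W(f_m)$. A subsequence converges to some $f$, weakly in $W^{1,2}$ and strongly in $L^2$. Then $|f|=1$ and $\int f\,d\mu=0$, so $f$ is not constant.

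**2. The limit.** We may assume that $V_m$ converges weakly in $L^2$ to $V$, and that the densities $2V_m^2$ converge weakly as measures. Let $\Sigma$ be the finite set of atoms of the limit measure with mass at least $\varepsilon^2$.

By Lemma 2.1, $\nabla f_m$ is bounded in $W^{1,3/2}_{\rm loc}(X\setminus\Sigma)$. So $f_m\to f$ in $W^{1,4}_{\rm loc}(X\setminus\Sigma)$. The limit is conformal and satisfies $|\Delta f|\le\sqrt2\,V|\nabla f|$ there. By Lemmas 2.1 and 2.3 it is a weak conformal map on all of $X$, and
$$\mathscr W(f)\le\int V^2\le\lim\mathscr W(f_m).$$
Project stereographically from a point omitted by $f$ and by all $f_m$. We obtain maps $g,g_m\in\mathcal F_n$ with $g_m\to g$ in $W^{1,4}_{\rm loc}(X\setminus\Sigma)$. This settles $\mathcal F_4$ and $\mathcal F_3$.

**3. Even orders persist.** If $g_m\in\mathcal F_3^{\rm ev}$, then $dg_m=\Omega(\psi_m,\psi_m)$ and $\mathcal D\psi_m=U_m\psi_m$. There are finitely many square roots of $K$, so we may assume that $L$ is fixed.

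On $X\setminus\Sigma$ the $\psi_m$ are locally bounded in $L^8$, and hence in $W^{1,3/2}$. Along a subsequence they converge in $L^4_{\rm loc}$ to some $\psi$, while $U_m$ converges weakly to some $U\in L^2(X)$. So $dg=\Omega(\psi,\psi)$ and $\mathcal D\psi=U\psi$ on $X\setminus\Sigma$.

Since $|\psi|^2=|g_x|$, we have $\psi\in L^4(X)$, and the equation extends across $\Sigma$. By Lemmas 2.1 and 2.2, $\psi$ is locally a power of $z$ times a unit. Thus $g\in\mathcal F_3^{\rm ev}$. **q.e.d.**

## 6 A multiplier rule

**Multiplier rule 6.1.** *Let $\Phi:E\to F$ and $J:E\to\mathbb R$ be smooth maps of real Banach spaces, and let $w_0$ be a local minimum of $J$ on $\Phi^{-1}(0)$. Write $J',\Phi',\Phi''$ for derivatives at $w_0$. Assume:*

*(a) The range $F_0$ of $\Phi'$ is closed and of finite codimension, and $\Phi'$ has a bounded right inverse $G:F_0\to E$.*

*(b) For every non-zero $\lambda\in F^*$ with $\lambda\Phi'=0$, the form $\lambda\Phi''$ is negative definite on subspaces of $\ker\Phi'$ of arbitrarily large dimension.*

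*Then $J'=\lambda\Phi'$ for some $\lambda\in F^*$.*

*Proof.* Let $\pi$ be a bounded projection onto $F_0$, and put $m=\dim\ker\pi$. We identify the annihilator of $F_0$ with the dual of $\ker\pi$. It suffices to show that $J'$ vanishes on $\ker\Phi'$, for then $\lambda=J'G\pi$ works.

Suppose it does not. The unit sphere of the annihilator is compact. So there is a finite-dimensional $Y\subset\ker\Phi'$ on which $J'\neq0$, and on which each form in (b) has at least $m+1$ negative directions. Give $Y$ and $\ker\pi$ Euclidean norms.

For small $v\in Y$, the implicit function theorem gives $w(v)=w_0+v+Gu(v)$ with $u(v)=O(|v|^2)$ and $\pi\Phi(w(v))=0$. The map $\Gamma(v)=\Phi(w(v))\in\ker\pi$ satisfies $\Gamma'(0)=0$, and $\lambda\Gamma''(0)=\lambda\Phi''|_Y$ for $\lambda$ in the annihilator.

Put $\tilde J(v)=J(w(v))+|v|^2$. Let $v_l$ minimize $\tilde J+\frac l2|\Gamma|^2$ on a fixed small closed ball. Any limit point $v$ has $\Gamma(v)=0$ and $\tilde J(v)\le\tilde J(0)$, so $v_l\to0$. With $\lambda_l=l\langle\Gamma(v_l),\cdot\rangle$, minimality gives for large $l$
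$$\tilde J'(v_l)+\lambda_l\Gamma'(v_l)=0,\qquad\tilde J''(v_l)+\lambda_l\Gamma''(v_l)\ge0\ \text{ on }\ker\Gamma'(v_l).$$
Since $\Gamma'(v_l)\to0$ and $\tilde J'(0)\ne0$, the equation forces $|\lambda_l|\to\infty$. Divide the inequality by $|\lambda_l|$ and pass to a subsequence. We obtain a unit $\lambda$ with $\lambda\Phi''\ge0$ on a subspace of $Y$ of codimension at most $m$. This contradicts the choice of $Y$. **q.e.d.**

## 7 Existence of smooth minimizers

**Theorem 7.1.** *On every compact Riemann surface $X$, the Willmore functional attains its minimum on each of the following classes:*

*(i) the smooth non-constant conformal maps $X\to\mathbb R^3$ whose branch points have even order;*

*(ii) the smooth non-constant conformal maps $X\to\mathbb R^4$.*

*More precisely, $\mathcal F_3^{\rm ev}$ and $\mathcal F_4$ contain minimizers, and all of them are smooth. The class $\mathcal F_3$ contains minimizers, and they are smooth except possibly at their branch points of odd order.*

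*Proof.* By Proposition 5.2 only the smoothness remains to be shown. Let $f$ be a minimizer with the data $(U,\psi,\phi)$ of 3.1, together with $\sigma$ if $n=3$. We proceed in five steps.

**1. The constraint.** For $n=4$, let $E$ be the space of all
$$(P,\psi',\phi',c)\in L^2\times W^{1,3/2}\times W^{1,3/2}\times\mathbb H,$$
where $P$ is a quaternionic potential and $\psi',\phi'$ are spinors. Let $\mathcal H$ be the space of harmonic $\mathbb R^n$-valued one-forms on $X$. Put $J=\int|P_{\mathbb C}|^2$, $w_0=(U,\psi,\phi,0)$ and
$$\Phi=\Big(\mathcal D_P\psi'-|\psi|^2\phi c,\ \ \mathcal D_{\bar P}\phi',\ \ \int\langle\Omega(\phi',\psi')\wedge\cdot\,\rangle\Big)\in F=L^{3/2}\times L^{3/2}\times\mathcal H^*.$$
Since $W^{1,3/2}\subset L^6$, these are continuous quadratic polynomials. The variable $c$ removes the dependence among the equations that comes from integrating (1.1).

For $n=3$ we require in addition that $\phi'=\sigma\psi'$, that $\bar\sigma P$ is real and that $c$ is imaginary. Then $\Omega(\phi',\psi')$ is imaginary and $\mathcal D_{\bar P}\phi'=\bar\sigma\mathcal D_P\psi'$. In this case we omit the second component of $\Phi$.

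Suppose $\Phi=0$ at a point near $w_0$. Integrating (1.1) shows that $\big(\int|\psi|^2\bar\phi'\phi\big)c$ vanishes for $n=4$, and that its imaginary part vanishes for $n=3$. The integral is close to a positive real number, so $c=0$.

Thus $\psi',\phi'\in\mathcal A$ by Lemma 2.1, and $\Omega(\phi',\psi')$ is closed, non-zero and without periods. By (1.3) its primitive lies in $\mathcal F_n$ and has energy at most $J$. If $n=3$ and $\sigma$ has no zeroes, it lies in $\mathcal F_3^{\rm ev}$ by Lemma 2.2. Hence $w_0$ is a local minimum of $J$ on $\Phi^{-1}(0)$.

We write variations as $v=(\dot P,\dot\psi,\dot\phi,\dot c)$. The operator $\mathcal D:W^{1,3/2}\to L^{3/2}$ is Fredholm. Multiplication by $U$ is compact between these spaces, being a norm limit of multiplications by bounded potentials. So $\Phi'$ is Fredholm on the subspace $\dot P=0$, $\dot c=0$. It follows that condition (a) holds for $\Phi'$, and also for its restriction to any closed subspace containing this one.

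**2. The multipliers.** An element $\lambda\in F^*$ is a triple $(\eta,\zeta,\alpha)$ with $\eta,\zeta\in L^3$ and $\alpha\in\mathcal H$. Here $\eta$ transforms like $\phi$ and $\zeta$ like $\psi$, and $\zeta=0$ for $n=3$. We have
$$\lambda\Phi=\int\langle\eta,\mathcal D_P\psi'-|\psi|^2\phi c\rangle+\int\langle\zeta,\mathcal D_{\bar P}\phi'\rangle+\int\langle\Omega(\phi',\psi')\wedge\alpha\rangle.\tag{7.1}$$
Suppose that $\lambda\Phi'$ is $0$ or $J'$. Variation of the spinors shows that
$$\mathcal D_{\bar U}\eta\ \text{ and }\ \mathcal D_U\zeta\ \text{ are linear in }(\psi,\phi)\text{ with smooth coefficients.}\tag{7.2}$$
So $\eta,\zeta\in\mathcal A$ by Lemma 2.1.

In steps 3 and 4 we verify (b). Assume that $\lambda\Phi'=0$ and that the negative definite subspaces of $\lambda\Phi''$ in $\ker\Phi'$ have bounded dimension. We must show $\lambda=0$.

**3. An integration by parts.** Let $X'$ be the complement of the branch points. On $X'$ both $\psi$ and $\phi$ are units.

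For $n=4$, variation of $P$ gives $\eta\bar\psi+\phi\bar\zeta=0$. So $\eta=\phi h$ and $\zeta=-\psi\bar h$ with a function $h\in\mathcal A$ on $X'$.

For $n=3$ it gives $\langle\eta,\phi\rangle=0$, so $\eta=2\phi h$ with an imaginary $h\in\mathcal A$. On $X'$ we then use local frames in which $\sigma=1$, so that $\phi'=\psi'$ and $P$ is real.

In both cases, for $c=0$, the first two integrands of (7.1) add up to
$$\langle\phi h,\mathcal D_P\psi'\rangle-\langle\psi\bar h,\mathcal D_{\bar P}\phi'\rangle.\tag{7.3}$$

Fix a coordinate disc $B$ with closure in $X'$. Multiply $h$ by a real cut-off function to obtain $\tilde h$, with compact support in $X'$ and equal to $h$ on $B$. Put $\theta=\alpha-d\tilde h\in L^{5/3}$. Pairing (1.1) with $\tilde h$ gives, for all $W^{1,3/2}$-spinors,
$$\int\langle\Omega(\phi',\psi')\wedge d\tilde h\rangle=\int\langle\psi'\bar{\tilde h},\mathcal D_{\bar U}\phi'\rangle-\int\langle\phi'\tilde h,\mathcal D_U\psi'\rangle.\tag{7.4}$$

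First let $\dot P=0$ and $\dot c=0$, and let $\dot\psi,\dot\phi$ be supported in $B$. Apply (7.4) to the pairs $(\phi,\dot\psi)$ and $(\dot\phi,\psi)$. By (7.3), the equation $\lambda\Phi'v=0$ becomes
$$\int\big\langle\big(\Omega(\phi,\dot\psi)+\Omega(\dot\phi,\psi)\big)\wedge\theta\big\rangle=0.$$
For $n=3$ the two terms are equal, because $\theta$ is imaginary. So in both cases each term vanishes separately. Almost everywhere in $B$, therefore,
$$\langle\bar\phi\,\gamma\,\psi\wedge\theta\rangle=0\qquad\text{for all }\gamma\in k\,dz\,\mathbb H+\mathbb H\,k\,dz.\tag{7.5}$$

Next let $E_B$ be the space of variations with $\dot c=0$ and with $\dot P=0$ outside $B$. For $v\in E_B\cap\ker\Phi'$ we have $\mathcal D_U\dot\psi=\dot P\psi$ and $\mathcal D_{\bar U}\dot\phi=\bar{\dot P}\phi$. Now (7.3), followed by (7.4) for the pair $(\dot\phi,\dot\psi)$, gives
$$\begin{aligned}\tfrac12\lambda\Phi''(v,v)&=-\int\langle\phi h,\dot P\dot\psi\rangle+\int\langle\psi\bar h,\bar{\dot P}\dot\phi\rangle+\int\langle\Omega(\dot\phi,\dot\psi)\wedge\alpha\rangle\\&=\int\langle\Omega(\dot\phi,\dot\psi)\wedge\theta\rangle.\end{aligned}\tag{7.6}$$
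The last expression does not contain $\dot P$, and it is continuous in the $L^5$-norm of the spinors.

**4. An oscillating variation.** Let $\rho\in C_0^\infty(B)$ be real and $\omega\in\mathbb C$ of modulus one. Put $\ell=x\operatorname{Im}\omega+y\operatorname{Re}\omega$. Then $e=\mathcal D\ell=\omega k$ satisfies $e^2=-1$. The variations
$$v_t=\big(-t\rho\cos(t\ell),\ \ \rho\sin(t\ell)\,e\psi,\ \ \rho\sin(t\ell)\,e\phi,\ \ 0\big)$$
belong to $E_B$, also for $n=3$. In $\Phi'v_t$ the terms of order $t$ cancel. The first two components are
$$\sin(t\ell)\,\mathcal D_U(\rho e\psi)\qquad\text{and}\qquad\sin(t\ell)\,\mathcal D_{\bar U}(\rho e\phi).$$
By the Riemann–Lebesgue lemma, $\Phi'v_t$ tends weakly to zero as $t\to\infty$.

Let $G$ be a bounded right inverse of $\Phi'|_{E_B}$ on its range. Then $v_t'=v_t-G\Phi'v_t$ lies in $E_B\cap\ker\Phi'$. The spinors of the correction tend to zero weakly in $W^{1,3/2}$, and hence strongly in $L^5$. Since $\bar e\,k\,dz\,e=\omega^2k\,d\bar z$, formula (7.6) yields
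$$\lambda\Phi''(v_t',v_t')\longrightarrow\int\rho^2\,\langle\bar\phi\,\omega^2k\,d\bar z\,\psi\wedge\theta\rangle.\tag{7.7}$$
The spinors of $v_t'$ tend weakly to zero in $L^5$. So $\lambda\Phi''(v_t',v_s')\to0$ for each fixed $s$.

If the limit (7.7) were negative, a rapidly increasing sequence of values of $t$ would therefore give negative definite subspaces of every dimension. So the limit is non-negative. Replacing $\omega$ by $i\omega$ reverses its sign, so it is zero for all $\rho$ and $\omega$.

Hence (7.5) also holds for $\gamma\in\mathbb C\,k\,d\bar z$. It already holds for $\gamma\in\mathbb H\,dz$ and for $\gamma\in k\,dz\,k\,\mathbb C=\mathbb C\,d\bar z$. These three spaces span all quaternionic covectors. Thus $\theta=0$ on $B$.

Since $B$ was arbitrary, $\alpha=dh$ on $X'$. The harmonic form $\alpha$ then has no periods, so $\alpha=0$ and $h$ is constant. Finally, variation of $c$ gives $\langle h,\dot c\rangle\int|\psi|^2|\phi|^2=0$ for all $\dot c\in\mathbb R^n$. So $h=0$ and $\lambda=0$, which proves (b).

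**5. The bootstrap.** By the Multiplier rule 6.1 there is a $\lambda$ with $J'=\lambda\Phi'$. For $n=4$, variation of $P$ gives
$$2U=-\eta\bar\psi-\phi\bar\zeta.$$
For $n=3$ it shows that $2U$ is the orthogonal projection of $-\eta\bar\psi$ onto $\mathbb R\sigma$.

Insert this into (1.2) and (7.2). The vector $u=(\psi,\phi,\eta,\zeta)\in\mathcal A$ then solves a system
$$Du=p(z,u),$$
where $p$ is a polynomial in the real components of $u$. Its coefficients are smooth on all of $X$ for $n=4$, and away from the zeroes of $\sigma$ for $n=3$.

Since $u\in L^q_{\rm loc}$ for all $q<\infty$, the Calderón–Zygmund inequality gives $u\in W^{1,q}_{\rm loc}$ on this set. By induction $u\in W^{l,q}_{\rm loc}$ there for all $l$. So $u$ and $df=\Omega(\phi,\psi)$ are smooth on this set. The zeroes of $\sigma$ are exactly the branch points of odd order, and the theorem follows. **q.e.d.**

The zeroes of $\psi$ and $\phi$ play no role in the last step, which is why it gives smoothness at branch points. At a branch point of odd order in $\mathbb R^3$, the projection onto $\mathbb R\sigma$ is bounded but discontinuous. There the argument gives $U\in L^q$ and $f\in W^{2,q}$ for all $q<\infty$, and we claim no more.
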